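\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\bnm}[1]{\big\Vert#1\big\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The index of invariant subspaces of $\ell^p$]
{Blaschke products and the index of shift-invariant subspaces of $\ell^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
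For every $1<p<2$, the unilateral shift on $\ell^p$ is shown to have invariant
subspaces of arbitrary index. A subspace of index greater than one never contains
an exponential Blaschke product, but it may contain a Blaschke product whose number
of zeros per dyadic annulus grows as slowly as we please.
\end{abstract}

\maketitle


\section{Introduction}

For $1\leq p<\infty$, let $\ell^p_A$ be the Banach space of the functions
$f(z)=\sum_{n\geq 0}\widehat f(n)z^n$, holomorphic in the unit disc $\D$, for which
$\nm{f}_p^p=\sum_{n\geq 0}\abs{\widehat f(n)}^p$ is finite. Multiplication by $z$
acts on $\ell^p_A$ as the unilateral shift, and is an isometry. A closed subspace
$\M\subset\ell^p_A$ is called invariant if $z\M\subset\M$, and its index is the
dimension of $\M/z\M$. One of the basic problems about the shift is to decide which
values the index can take.

If $p=2$, then every non-zero invariant subspace is generated by one inner function
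\cite{Beu}, and hence has index one. The index is one also for $p=1$, because
$\ell^1_A$ is an algebra; see Richter's study \cite{R} of this property. In contrast,
Apostol, Bercovici, Foia\c{s} and Pearcy \cite{ABFP} discovered that every index
occurs in the Bergman space, and concrete examples were given in \cite{Bor,H,HRS}.
The result closest to ours is due to Abakumov and Borichev \cite{AB}, who proved that
every index occurs in $\ell^p_A$ for $2<p<\infty$. As far as we know, it has remained
open whether the index can exceed one for even a single exponent $1<p<2$. We refer
to \cite{CMR} for an account of the spaces $\ell^p_A$.

The range $1<p<2$ is different in that $\ell^p_A$ is contained in the Hardy space
$H^2$, so that all its functions have non-tangential limits almost everywhere. For a
large class of Hilbert spaces on which the shift is a contraction, the existence of
such limits forces the index to be one, by a theorem of Aleman, Richter and Sundberg
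\cite{ARS}. We show that, nevertheless, every index occurs in $\ell^p_A$ for every
$1<p<2$.

We sharpen this result using the work of Gr\"ohn and Nicolau \cite{GN} on counting zeros
in the dyadic annuli
\begin{equation*}
  \A_j=\{z\in\D : \rho_{j-1}\leq\abs{z}<\rho_j\}, \quad \rho_j=1-2^{-j}, \quad j\in\N.
\end{equation*}
A Blaschke product is called exponential if the number of its zeros in $\A_j$ is
bounded in $j$. Let $1<t<\infty$. By \cite[Theorem~2]{GN}, which builds on the work of
Cima and Nicolau \cite{CN}, an inner function $B$ is an exponential Blaschke product
if and only if it satisfies the weak Besov condition
\begin{equation} \label{eq:weak}
  \sup_{0<\lambda<\infty}\,\lambda^t\int_{\{\abs{B'}>\lambda\}}(1-\abs{z})^{t-2}\,dA(z)<\infty.
\end{equation}
The idea behind this is that every zero contributes a fixed amount on its own dyadic
scale, and that a weak-type bound restricts each scale separately rather than their
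sum. The same count turns out to govern the index. A bounded number of zeros per
annulus forces index one, by way of \eqref{eq:weak}. As soon as the number is allowed
to be unbounded, we can add one annulus of zeros at a time and reach any index.


\subsection{Notation}

From now on $1<p<2$ is fixed, and $1/p+1/q=1$. The dual of $\ell^p_A$ is identified
with $\ell^q_A$ by the bilinear pairing
\begin{equation*}
  \ip{f}{u}=\sum_{n\geq 0}\widehat f(n)\,\widehat u(n).
\end{equation*}
We write $[f_1,f_2,\dotsc]$ for the smallest invariant subspace that contains
$f_1,f_2,\dotsc$. Since $\nm{fg}_p\leq\nm{f}_1\nm{g}_p$, invariant subspaces are stable
under multiplication by $\ell^1_A$. If $x$ is a polynomial of degree less than $N$, then
\begin{equation} \label{eq:blocks}
  \nm{x(z)\,v(z^N)}_s=\nm{x}_s\,\nm{v}_s, \quad v\in\ell^s_A, \quad 1\leq s<\infty.
\end{equation}
The norm $\nm{\cdot}_2$ agrees with that of $L^2(\partial\D)$. The supremum norm on
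$\partial\D$ is denoted by $\nm{\cdot}_{L^\infty}$, and
$M_\infty(r,f)=\max_{\abs{z}=r}\abs{f(z)}$.


\subsection{Correlation sequences}

For $f\in\ell^p_A$ and $u\in\ell^q_A$, define the sequence $f\otimes u$ by
\begin{equation*}
  (f\otimes u)(n)=\ip{z^nf}{u}, \quad n\geq 0.
\end{equation*}
For example, $1\otimes 1=(1,0,0,\dotsc)$. Let $\Q$ be the linear span of these
sequences, with the norm
\begin{equation*}
  \nm{e}_\Q=\inf\Big\{\sum_i\nm{x_i}_p\nm{y_i}_q \,:\, e=\sum_i x_i\otimes y_i\Big\},
\end{equation*}
where the sums are finite. By H\"older's inequality, $\abs{e(n)}\leq\nm{e}_\Q$ for all
$n\geq 0$. This is a one-sided version of the norm that Fig\`a-Talamanca \cite{FT} used
to describe the predual of the Fourier multipliers.

The following inequality is the only place where the construction uses $p\neq 2$.

\begin{proposition} \label{prop:contraction}
There exist constants $\beta>0$ and $0<\theta<1$, depending only on $p$, with the
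following property. If $x,y$ are polynomials of degree less than $N$, and if
$v\in\ell^p_A$ and $w\in\ell^q_A$, then
\begin{equation*}
  \Big\Vert \ip{v}{w}\; x\otimes y-\beta\,\big(x(z)v(z^N)\big)\otimes\big(y(z)w(z^N)\big)\Big\Vert_\Q
  \leq\theta\,\nm{x}_p\nm{y}_q\nm{v}_p\nm{w}_q.
\end{equation*}
\end{proposition}

The proof rests on the classical fact that subtraction of the mean is not a contraction
on $L^p$ for $p\neq 2$; see \cite{Fr} for its exact norm. The proposition was suggested
by the work of Lebedev and Olevskii \cite{LO} on the rigidity of Fourier multipliers,
but their results are not needed.


\subsection{The index of invariant subspaces}

Our main result solves the index problem in the remaining range of exponents.

\begin{theorem} \label{thm:main}
Let $1<p<2$, and let $\{\omega_j\}_{j\in\N}$ be any unbounded sequence of natural
numbers. Then there exist a Blaschke product $B\in\ell^p_A$, which has at most
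$\omega_j$ zeros in $\A_j$ for every $j\in\N$, and functions
$f_1,f_2,\dotsc\in\ell^p_A$ such that
\begin{enumerate}
\item[(i)] $[B,f_1,\dotsc,f_{n-1}]$ has index $n$ for every $n\in\N$;
\item[(ii)] $[B,f_1,f_2,\dotsc]$ has infinite index;
\item[(iii)] $[B]\cap[f_1]=\{0\}$, although both subspaces are non-zero.
\end{enumerate}
\end{theorem}

Together with \cite{AB}, this shows that $p=1$ and $p=2$ are the only exponents in
$[1,\infty)$ for which all non-zero invariant subspaces of $\ell^p_A$ have index one.

We obtain Theorem~\ref{thm:main} by solving an infinite system of equations for the
sequences $f_k\otimes u_l$ by successive corrections. This general scheme is due to
S.~Brown \cite{Br}, and it was applied to the index in \cite{ABFP}. The new ingredient
is the correction step. It combines Proposition~\ref{prop:contraction} with
multiplication by a finite Blaschke product whose zeros lie in a single annulus.

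The restriction on the zeros in Theorem~\ref{thm:main} is the best possible.

\begin{theorem} \label{thm:exp}
Let $1<p<2$. Every invariant subspace of $\ell^p_A$ that contains an exponential
Blaschke product has index one.
\end{theorem}

The three results are proved in the next three sections, in the order stated.


\section{Proof of Proposition~\ref{prop:contraction}}

Let $X$ be a random variable which equals $2$ with probability $1/3$, and $-1$ with
probability $2/3$. Put $\eta=\abs{X}^{p-1}\sgn X$ and $\kappa=\E\abs{X}^p$. Then
\begin{equation*}
  \E X=0, \qquad \E\eta=\frac{2^{p-1}-2}{3}<0, \qquad
  \E(X\eta)=\E\abs{\eta}^q=\kappa.
\end{equation*}
The derivative of $s\mapsto\E\abs{X+s}^p$ at the origin is $p\,\E\eta<0$. Hence we may
fix $s>0$ such that $\xi=X+s$ satisfies $\E\abs{\xi}^p=\theta^p\kappa$ with
$0<\theta<1$. Define $\beta=-s\,\E\eta/\kappa>0$. Then
\begin{equation} \label{eq:moments}
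  \E\xi\,\E\eta=-\beta\kappa, \qquad \E(\xi\eta)=\kappa-\beta\kappa, \qquad
  \big(\E\abs{\xi}^p\big)^{1/p}\big(\E\abs{\eta}^q\big)^{1/q}=\theta\kappa.
\end{equation}

By \eqref{eq:blocks}, both sides of the asserted inequality are continuous in $v$ and
$w$. We may therefore assume that $v$ and $w$ are polynomials. Let $(\xi_m,\eta_m)$,
$m\geq 0$, be independent copies of the pair $(\xi,\eta)$, and consider the random
polynomials
\begin{equation*}
  V=x(z)\sum_{m}\xi_m\,\widehat v(m)z^{Nm}, \qquad
  W=y(z)\sum_{m}\eta_m\,\widehat w(m)z^{Nm}.
\end{equation*}
They take only finitely many values. By \eqref{eq:moments}, the expectation
$\E(\xi_m\eta_{m'})$ equals $\kappa-\beta\kappa$ if $m=m'$, and $-\beta\kappa$
otherwise. Since $(z^{Nm}x)\otimes(z^{Nm}y)=x\otimes y$ for all $m$, we obtain
\begin{equation*}
  \E\,(V\otimes W)
  =\kappa\,\ip{v}{w}\;x\otimes y-\beta\kappa\,\big(x(z)v(z^N)\big)\otimes\big(y(z)w(z^N)\big).
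\end{equation*}
On the other hand, H\"older's inequality, \eqref{eq:blocks} and \eqref{eq:moments} give
\begin{align*}
  \bnm{\E\,(V\otimes W)}_\Q
  & \leq\E\big(\nm{V}_p\nm{W}_q\big)
  \leq\big(\E\nm{V}_p^p\big)^{1/p}\big(\E\nm{W}_q^q\big)^{1/q}\\
  & =\theta\kappa\,\nm{x}_p\nm{v}_p\nm{y}_q\nm{w}_q.
\end{align*}
Division by $\kappa$ completes the proof.


\section{Proof of Theorem~\ref{thm:main}}

We will construct $B$ and $f_k\in\ell^p_A$, together with $u_l\in\ell^q_A$, such that
\begin{equation} \label{eq:system}
  B\otimes u_l=0, \qquad f_k\otimes u_l=2^{-k}\delta_{kl}\;1\otimes 1, \qquad k,l\in\N,
\end{equation}
where $\delta_{kl}$ is the Kronecker symbol. Two lemmas are needed. The first describes
the effect of one annulus of zeros.

For $0<r<1$, let $b_r(z)=(r-z)/(1-rz)$, and let
\begin{equation*}
  v_r(z)=(1-r^q)^{1/p}\sum_{m\geq 0}r^{m(q-1)}z^m, \qquad
  w_r(z)=(1-r^q)^{1/q}\sum_{m\geq 0}r^{m}z^m.
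\end{equation*}
Since $p(q-1)=q$, we have $\nm{v_r}_p=\nm{w_r}_q=\ip{v_r}{w_r}=1$.

\begin{lemma} \label{lemma:annulus}
Let $x,y$ be polynomials of degree less than $N$, and define
\begin{equation*}
  G_r(z)=b_r(z^N), \qquad \phi_r(z)=\beta\,x(z)\,v_r(z^N), \qquad \psi_r(z)=y(z)\,w_r(z^N).
\end{equation*}
The following statements hold for all $f\in\ell^p_A$ and $u\in\ell^q_A$, the limits
being taken as $r\to 1^-$:
\begin{enumerate}
\item[(i)] $\nm{x\otimes y-\phi_r\otimes\psi_r}_\Q\leq\theta\,\nm{x}_p\nm{y}_q$ for $0<r<1$;
\item[(ii)] $(G_rf)\otimes\psi_r=0$ for $0<r<1$;
\item[(iii)] $\nm{G_rf-f}_p\to 0$ and $\nm{\phi_r\otimes u}_\Q\to 0$;
\item[(iv)] $\nm{f+\phi_r}_p^p\to\nm{f}_p^p+\beta^p\nm{x}_p^p$ and
            $\nm{u+\psi_r}_q^q\to\nm{u}_q^q+\nm{y}_q^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is Proposition~\ref{prop:contraction} with $v=v_r$ and $w=w_r$.

To prove (ii), fix $n\geq 0$ and write $z^nf(z)=\sum_{s=0}^{N-1}z^sF_s(z^N)$ with
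$F_s\in\ell^p_A$. Pairing with $w_r$ is a multiple of the evaluation at $r$, and so
\begin{equation*}
  \ip{z^nG_rf}{\psi_r}=\sum_{s=0}^{N-1}\widehat y(s)\,\ip{b_rF_s}{w_r}
  =(1-r^q)^{1/q}\sum_{s=0}^{N-1}\widehat y(s)\,b_r(r)F_s(r)=0.
\end{equation*}

The expansion $b_r(z)=r-(1-r^2)\sum_{m\geq 1}r^{m-1}z^m$ shows that $\nm{G_r}_1\leq 3$
and
\begin{equation*}
  \nm{G_r-1}_p^p=(1-r)^p+\frac{(1-r^2)^p}{1-r^p}\leq(1-r)^p+2^p(1-r)^{p-1}\to 0.
\end{equation*}
Thus $\nm{G_rf-f}_p\to 0$ for polynomials $f$, and by density for all $f\in\ell^p_A$.

By \eqref{eq:blocks}, the norms $\nm{\phi_r}_p=\beta\nm{x}_p$ and
$\nm{\psi_r}_q=\nm{y}_q$ do not depend on $r$. Hence it suffices to prove the remaining
limits when $f$ and $u$ are polynomials. Every Taylor coefficient of $\phi_r$ and of
$\psi_r$ tends to zero, which gives (iv). If $u$ has degree $d$, then $\phi_r\otimes u$
is unchanged when $\phi_r$ is replaced by its Taylor polynomial of degree $d$. This
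polynomial tends to zero, which proves the second part of (iii).
\end{proof}

For sequences $\ff=\{f_k\}_{k\in\N}\subset\ell^p_A$ and
$\uu=\{u_l\}_{l\in\N}\subset\ell^q_A$, we write
$\nm{\ff}_p^p=\sum_k\nm{f_k}_p^p$ and $\nm{\uu}_q^q=\sum_l\nm{u_l}_q^q$.
A triple $(A,\ff,\uu)$ is called admissible if
\begin{enumerate}
\item[(a)] $A$ is a finite, possibly empty, product of functions of the form
           $b_r(z^N)$, and has at most $\omega_j$ zeros in $\A_j$ for every $j\in\N$;
\item[(b)] only finitely many of the functions $f_k$ and $u_l$ are non-zero;
\item[(c)] $(Ah)\otimes u_l=0$ for all $h\in\ell^p_A$ and $l\in\N$.
\end{enumerate}
The defect of an admissible triple is the finite number
\begin{equation*}
  D=\sum_{k,l\in\N}\nm{e_{kl}}_\Q, \quad\text{where}\quad
  e_{kl}=2^{-k}\delta_{kl}\;1\otimes 1-f_k\otimes u_l.
\end{equation*}
The second lemma reduces the defect by a fixed factor, at a controlled cost.

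\begin{lemma} \label{lemma:round}
Let $(A,\ff,\uu)$ be admissible with defect $D$, and let $\varepsilon>0$. Then there
exists an admissible triple $(A^\star,\ff^\star,\uu^\star)$ with defect
$D^\star\leq\theta D+\varepsilon$, such that $A$ is a subproduct of $A^\star$ and
\begin{equation*}
  \nm{A^\star-A}_p\leq\varepsilon, \qquad
  \nm{\ff^\star-\ff}_p^p\leq\beta^pD+\varepsilon, \qquad
  \nm{\uu^\star-\uu}_q^q\leq D+\varepsilon.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\gamma>0$. By the definition of $\nm{\cdot}_\Q$ and the density of polynomials,
there exist pairs $(k_i,l_i)\in\N^2$ and non-zero polynomials $x_i,y_i$, where
$1\leq i\leq I$, such that
\begin{equation} \label{eq:decomp}
  \sum_{k,l\in\N}\Big\Vert e_{kl}-\sum_{i\,:\,(k_i,l_i)=(k,l)}x_i\otimes y_i\Big\Vert_\Q\leq\gamma,
  \qquad \sum_{i=1}^I t_i\leq D+\gamma,
\end{equation}
where $t_i=\nm{x_i}_p\nm{y_i}_q$. Multiplying $x_i$ and dividing $y_i$ by the same
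positive number, we may assume that $\nm{x_i}_p^p=\nm{y_i}_q^q=t_i$.

Starting from $(A^0,\ff^0,\uu^0)=(A,\ff,\uu)$, we define admissible triples
$(A^i,\ff^i,\uu^i)$ for $1\leq i\leq I$; the superscripts are indices. Suppose that
the triple with index $i-1$ has been defined. Fix $N$ greater than the degrees of $x_i$
and $y_i$. Since $\{\omega_j\}_{j\in\N}$ is unbounded, there are arbitrarily large
$j\geq 2$ such that $\omega_j\geq N$ and $A^{i-1}$ has no zeros in $\A_j$. For such a
$j$, let $r=\rho_{j-1}^N$, and let $G_r,\phi_r,\psi_r$ be the functions of
Lemma~\ref{lemma:annulus} for $x=x_i$ and $y=y_i$. Define
\begin{equation*}
  A^i=G_rA^{i-1}, \qquad
  f^i_k=G_rf^{i-1}_k+\delta_{kk_i}\,\phi_r, \qquad
  u^i_l=u^{i-1}_l+\delta_{ll_i}\,\psi_r.
\end{equation*}
The $N$ zeros of $G_r$ lie on the circle $\abs{z}=\rho_{j-1}$, which is contained in
$\A_j$. Thus (a) is preserved, and so is (b). Since $G_r$ and $A^{i-1}$ belong to
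$\ell^1_A$, condition (c) follows from the same condition for the previous triple and
from Lemma~\ref{lemma:annulus}(ii).

Another application of Lemma~\ref{lemma:annulus}(ii) gives
\begin{equation} \label{eq:step}
  f^i_k\otimes u^i_l
  =f^{i-1}_k\otimes u^{i-1}_l+\delta_{kk_i}\delta_{ll_i}\;\phi_r\otimes\psi_r+g^i_{kl},
\end{equation}
where
\begin{equation*}
  g^i_{kl}=\big(G_rf^{i-1}_k-f^{i-1}_k\big)\otimes u^{i-1}_l
  +\delta_{kk_i}\;\phi_r\otimes u^{i-1}_l.
\end{equation*}
Here $N$ is fixed, $r\to 1^-$ as $j\to\infty$, and only finitely many functions are
involved by (b). Therefore Lemma~\ref{lemma:annulus}(iii) and (iv) allow us to fix $j$
so large that
\begin{gather*}
  \sum_{k,l\in\N}\nm{g^i_{kl}}_\Q\leq\frac{\gamma}{I}, \qquad
  \nm{A^i-A^{i-1}}_p\leq\frac{\gamma}{I},\\
  \nm{\ff^i-\ff}_p^p\leq\nm{\ff^{i-1}-\ff}_p^p+\beta^pt_i+\frac{\gamma}{I}, \qquad
  \nm{\uu^i-\uu}_q^q\leq\nm{\uu^{i-1}-\uu}_q^q+t_i+\frac{\gamma}{I}.
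\end{gather*}
Denote the chosen functions $\phi_r,\psi_r$ by $\phi^i,\psi^i$.

Let $(A^\star,\ff^\star,\uu^\star)=(A^I,\ff^I,\uu^I)$. Summation over $i$ gives
$\nm{A^\star-A}_p\leq\gamma$ and
\begin{equation*}
  \nm{\ff^\star-\ff}_p^p\leq\beta^p(D+\gamma)+\gamma, \qquad
  \nm{\uu^\star-\uu}_q^q\leq D+2\gamma.
\end{equation*}
By \eqref{eq:decomp}, \eqref{eq:step} and Lemma~\ref{lemma:annulus}(i),
\begin{equation*}
  D^\star\leq 2\gamma+\sum_{i=1}^I\bnm{x_i\otimes y_i-\phi^i\otimes\psi^i}_\Q
  \leq 2\gamma+\theta(D+\gamma).
\end{equation*}
It remains to take $\gamma$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The triple $(1,0,0)$ is admissible, and its defect is $\sum_k2^{-k}=1$. Put
$\sigma=(1+\theta)/2$, so that $1-\sigma=\sigma-\theta$. Apply Lemma~\ref{lemma:round}
repeatedly, with $\varepsilon_\nu=(1-\sigma)\sigma^\nu/2$ for $\nu=0,1,2,\dotsc$. This
produces admissible triples $(A_\nu,\ff_\nu,\uu_\nu)$, beginning with $(1,0,0)$, whose
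defects satisfy $D_\nu\leq\sigma^\nu$ by induction. The three estimates in
Lemma~\ref{lemma:round} now show that the differences of consecutive triples decay
geometrically. Hence $A_\nu$, $\ff_\nu$ and $\uu_\nu$ converge in norm to limits $B$,
$\{f_k\}_{k\in\N}$ and $\{u_l\}_{l\in\N}$, respectively.

We have $\nm{B-1}_p\leq\sum_\nu\varepsilon_\nu=1/2$, and so $\abs{B(0)}\geq 1/2$. Each
$A_\nu$ is a finite Blaschke product which is positive at the origin and divides
$A_{\nu+1}$. Since $A_\nu(0)\to B(0)\neq 0$, the zeros of these products satisfy the
Blaschke condition, and $B$ is the corresponding Blaschke product. By (a), it has at
most $\omega_j$ zeros in $\A_j$.

Convergence in $\Q$ implies termwise convergence, and the pairing is jointly
continuous. Thus (c) and $D_\nu\to 0$ yield \eqref{eq:system}. Explicitly,
\begin{equation} \label{eq:biorth}
  \ip{z^mB}{u_l}=0, \qquad \ip{z^mf_k}{u_l}=2^{-k}\delta_{kl}\,\delta_{m0},
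  \qquad m\geq 0, \quad k,l\in\N.
\end{equation}

Let $\M$ be one of the subspaces in (i) or (ii). The space $z\M$ is the closed linear
span of the products of the generators with $z^m$, $m\geq 1$. By \eqref{eq:biorth},
every $u_l$ annihilates $z\M$. Suppose that a finite linear combination
$c_0B+\sum_kc_kf_k$ of the generators belongs to $z\M$. Pairing it with $u_l$ gives
$c_l=0$ for $l\geq 1$, and evaluation at the origin then gives $c_0=0$. Thus the
generators are linearly independent modulo $z\M$, which proves (ii). If there are $n$
generators, then the sum of $z\M$ and their linear span is closed and dense in $\M$,
and hence equal to $\M$. This proves (i).

Finally, let $h\in[B]\cap[f_1]$. As we have just seen, we may write
\begin{equation*}
  h=cf_1+zg=c'B+zg', \qquad g\in[f_1], \quad g'\in[B].
\end{equation*}
Pairing with $u_1$ gives $c=0$. Then $h(0)=0$, and so $c'=0$. Consequently
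$h/z=g=g'$ belongs to $[B]\cap[f_1]$. By iteration, $h$ vanishes to infinite order at
the origin, and $h=0$. Since $f_1\neq 0$ by \eqref{eq:biorth}, this proves (iii).
\end{proof}


\section{Proof of Theorem~\ref{thm:exp}}

We show that a functional which annihilates the polynomial multiples of an exponential
Blaschke product is continuous in a weaker norm, with respect to which bounded analytic
functions act as multipliers. Throughout this section $\Theta$ is an exponential
Blaschke product, and $C$ denotes various constants depending only on $p$ and $\Theta$.

Write $R_nF=\sum_{m\geq n}\widehat F(m)z^m$. Let $\Delta_0=\{0\}$ and
$\Delta_j=\{m:2^{j-1}\leq m<2^j\}$ for $j\in\N$, and let $c_j(F)$ be the $\ell^p$ norm
of the restriction of $\widehat F$ to $\Delta_j$. Put $s=1/p-1/2=1/2-1/q>0$. By
H\"older's inequality,
\begin{equation} \label{eq:holder}
  c_j(F)\leq 2^{js}\,\nm{R_nF}_2, \qquad n=\min\Delta_j.
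\end{equation}

The first lemma is known; see \cite{NS,V} for stronger estimates. We derive it by
restricting the weak Besov condition to one annulus at a time.

\begin{lemma} \label{lemma:tail}
We have $\nm{R_n\Theta}_2\leq Cn^{-1/2}$ for all $n\in\N$. In particular,
$\Theta\in\ell^p_A$.
\end{lemma}

\begin{proof}
By \eqref{eq:weak} with $t=3/2$, the area of $\{z\in\A_j:\abs{\Theta'(z)}>\lambda\}$ is
at most $C\,2^{-j/2}\lambda^{-3/2}$. The Schwarz--Pick lemma gives
$\abs{\Theta'}\leq 2^j$ on $\A_j$, and therefore
\begin{equation*}
  \pi\sum_{m\geq 1}m\,\abs{\widehat\Theta(m)}^2\big(\rho_j^{2m}-\rho_{j-1}^{2m}\big)
  =\int_{\A_j}\abs{\Theta'}^2\,dA
  \leq C\,2^{-j/2}\int_0^{2^j}\lambda^{-1/2}\,d\lambda\leq C.
\end{equation*}
For $m\in\Delta_j$ we have $\rho_j^{2m}\geq 1/16$ and
$(\rho_{j-1}/\rho_j)^{2m}\leq 1/e$. Hence
$\sum_{m\in\Delta_j}\abs{\widehat\Theta(m)}^2\leq C\,2^{-j}$, which proves the first
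assertion. By \eqref{eq:holder}, $c_j(\Theta)\leq C\,2^{-j/q}$, and the second follows.
\end{proof}

For a function $F$ holomorphic in $\D$, define
\begin{equation*}
  \alpha_j(F)=2^{-j/q}M_\infty(\rho_j,F), \qquad
  \nm{F}_*=\Big(\sum_{j\in\N}\alpha_j(F)^p\Big)^{1/p}.
\end{equation*}
Estimating the Taylor series block by block with H\"older's inequality, we find that
\begin{equation*}
  \alpha_j(F)\leq C\sum_{i\geq 0}2^{(i-j)/q}\exp\big(-2^{i-j-1}\big)\,c_i(F).
\end{equation*}
The kernel is a summable function of $i-j\in\mathbb{Z}$, and Young's inequality gives
\begin{equation} \label{eq:embed}
  \nm{F}_*\leq C\,\nm{F}_p, \qquad F\in\ell^p_A.
\end{equation}

Let $P_+$ be the orthogonal projection of $L^2(\partial\D)$ onto $H^2$, and let $P_-$
be the complementary projection. For a polynomial $F$, put
\begin{equation*}
  TF=P_+\big(\overline\Theta F\big), \qquad
  \Pi F=F-\Theta\,TF=\Theta\,P_-\big(\overline\Theta F\big).
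\end{equation*}
Then $TF$ is a polynomial whose degree does not exceed that of $F$. The next lemma
reverses \eqref{eq:embed} modulo the polynomial multiples of $\Theta$. Its proof is a
paraproduct estimate of a familiar kind.

\begin{lemma} \label{lemma:proj}
We have $\nm{\Pi F}_p\leq C\,\nm{F}_*$ for every polynomial $F$.
\end{lemma}

\begin{proof}
Suppose first that $\widehat F$ is supported in $[m,4m]$ for some $m\in\N$. We claim that
\begin{equation} \label{eq:piece}
  \nm{R_n\Pi F}_2\leq C\,\max\{m,n\}^{-1/2}\,\nm{F}_{L^\infty}, \qquad n\geq 0.
\end{equation}
Since $P_-(\overline\Theta F)=P_-(\overline{R_m\Theta}\,F)$, Lemma~\ref{lemma:tail} gives
\begin{equation} \label{eq:hankel}
  \nm{\Pi F}_2=\bnm{P_-(\overline\Theta F)}_2\leq Cm^{-1/2}\,\nm{F}_{L^\infty}.
\end{equation}
This proves \eqref{eq:piece} for $n\leq 8m$. Let $K$ be a de la Vall\'ee Poussin kernel
with $\widehat K=1$ on $[-4m,4m]$, $\nm{K}_{L^1}\leq 3$ and $\nm{K}_{L^2}\leq C\sqrt m$.
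Then
\begin{equation*}
  TF=K*TF=K*\big(\overline\Theta F\big)-K*P_-\big(\overline\Theta F\big),
\end{equation*}
and \eqref{eq:hankel} shows that $\nm{TF}_{L^\infty}\leq C\nm{F}_{L^\infty}$. If $n>8m$,
then $R_n\Pi F=-R_n(TF\cdot R_{n-4m}\Theta)$, and \eqref{eq:piece} follows from
Lemma~\ref{lemma:tail}.

Now let $F$ be an arbitrary polynomial. We use the standard dyadic decomposition
$F=\sum_{i\geq 0}F_i$, where $F_0=\widehat F(0)+\widehat F(1)z$ and $F_i=W_i*F$ for
$i\geq 1$. Here $\widehat W_i$ equals one at $2^i$, vanishes outside
$(2^{i-1},2^{i+1})$, and is linear on $[2^{i-1},2^i]$ and on $[2^i,2^{i+1}]$. Recall
that $\nm{W_i}_{L^1}\leq 3/2$. Since $F_i$ has degree at most $2^{i+1}$,
\begin{equation*}
  \nm{F_i}_{L^\infty}\leq\rho_i^{-2^{i+1}}M_\infty(\rho_i,F_i)
  \leq C\,M_\infty(\rho_i,F)=C\,2^{i/q}\alpha_i(F), \qquad i\geq 1.
\end{equation*}
Combining this with \eqref{eq:holder}, and with \eqref{eq:piece} for $m=2^{i-1}$, we get
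\begin{equation*}
  c_j(\Pi F_i)\leq C\,\alpha_i(F)\cdot
  \begin{cases}
    2^{-(i-j)s}, & j\leq i,\\
    2^{-(j-i)/q}, & j>i.
  \end{cases}
\end{equation*}
By Young's inequality, $\nm{\Pi(F-F_0)}_p\leq C\nm{F}_*$. Finally, $F_0$ and $TF_0$
have degree at most one, and their coefficients are bounded by $C\alpha_1(F)$. Since
$\Theta\in\ell^p_A$, we also have $\nm{\Pi F_0}_p\leq C\alpha_1(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\M$ be an invariant subspace containing an exponential Blaschke product $B$, and
take $\Theta=zB$. Let $d$ be the least order of vanishing at the origin among the
non-zero functions in $\M$, and let $g\in\M$ have order exactly $d$. The functional
$h\mapsto\widehat h(d)$ is non-zero on $\M$ and vanishes on $z\M$. It therefore suffices
to prove that every $h\in\M$ with $\widehat h(d)=0$ belongs to $z\M$. By the
Hahn--Banach theorem, we have to show that $\ip{h}{u}=0$ whenever $u\in\ell^q_A$
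annihilates $z\M$.

Fix such $h$ and $u$. If $F$ is a polynomial, then $\Theta\,TF\in z\M$, and so
$\ip{F}{u}=\ip{\Pi F}{u}$. Lemma~\ref{lemma:proj} yields
\begin{equation} \label{eq:weakcont}
  \abs{\ip{F}{u}}\leq C\,\nm{u}_q\,\nm{F}_*.
\end{equation}
By \eqref{eq:embed} and the density of polynomials, \eqref{eq:weakcont} holds for all
$F\in\ell^p_A$.

The functions $h/z^{d+1}$ and $g/z^d$ belong to $H^2$. Each is therefore a quotient of
two bounded analytic functions with a zero-free denominator, and $g/z^d$ does not vanish
at the origin. Clearing the denominators, we find $U,V\in H^\infty$ such that
\begin{equation*}
  Vh=zUg, \qquad V(0)\neq 0.
\end{equation*}
For $0<\tau<1$, the dilations $U_\tau(z)=U(\tau z)$ and $V_\tau(z)=V(\tau z)$ belong to
$\ell^1_A$. Consider
\begin{equation*}
  F_\tau=V_\tau h-zU_\tau g=(V_\tau-V)\,h-z\,(U_\tau-U)\,g.
\end{equation*}
The first expression shows that $F_\tau-V(0)h\in z\M$, and hence
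$\ip{F_\tau}{u}=V(0)\ip{h}{u}$. The second shows that $\alpha_j(F_\tau)\to 0$ as
$\tau\to 1^-$ for each $j$, and that
\begin{equation*}
  \alpha_j(F_\tau)\leq 2\,\nm{V}_{L^\infty}\,\alpha_j(h)+2\,\nm{U}_{L^\infty}\,\alpha_j(g).
\end{equation*}
By \eqref{eq:embed} and dominated convergence, $\nm{F_\tau}_*\to 0$. Now
\eqref{eq:weakcont} gives $V(0)\ip{h}{u}=0$, and Theorem~\ref{thm:exp} follows.
\end{proof}


\end{document}
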